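# Iterated Weak Dominance with Two Actions: NP-Completeness and a Nearly Optimal Algorithm

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brandt, Fischer and Holzer proved that solvability by iterated weak dominance is NP-complete for anonymous games with three actions. They reformulated the two-action case as *matrix elimination* and left its complexity open. We prove that it is NP-complete, even if each player only cares whether the number of players choosing action 1 lies in a given interval. We also determine its exponential complexity up to a logarithmic factor in the exponent. Every $n$-player instance can be decided in time $2^{O(\sqrt n\log n)}$, and time $2^{o(\sqrt n)}$ is impossible under the Exponential Time Hypothesis. Both bounds hold whether or not several actions may be eliminated at once. In contrast, one can decide in polynomial time whether a prescribed outcome is reachable by eliminating one action at a time.

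## 1. Introduction

The result of iteratively removing weakly dominated actions depends on the order of removal. *Solvability* asks whether some order leaves one action per player. *Eliminability* asks whether some order removes a given action. We study both problems in *anonymous* games, where a player's payoff depends only on her own action and on how many others choose each action.

### Previous results

Both problems are NP-complete for general two-player games [5, 7]. They are polynomial for two-player constant-sum games [3] (see also [12]). For explicitly given games with many players, Brandt, Fischer and Holzer [4] proved the following.

- Both problems are polynomial for symmetric games with a constant number of actions.
- Both are NP-complete for anonymous games with **three** actions. This holds even with two payoff values, and even for *self-anonymous* games, where payoffs depend only on the total number of players choosing each action.

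The two-action case remained. With one elimination at a time, it is the case $m=n+1$ of the following problem.

> **Matrix elimination.** Given an $m\times n$ matrix, one may delete a nonconstant nondecreasing column together with the top row, or a nonconstant nonincreasing column together with the bottom row. Can one make $\min(m-1,n)$ successive deletions?

The authors of [4] solved special cases, such as the one in which every column can be deleted at the start. They left the general problem open. They also asked whether their tractability result extends to *matched paths with connected labelings* (see Section 7). To my knowledge both questions have remained open, and no general algorithm faster than the $2^{O(n)}$ search over subgames was known.

### New results

Elimination is *stepwise* if actions are removed one at a time. It is *unrestricted* if any set of currently dominated actions may be removed at once.

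An *interval game* is a self-anonymous game with actions $0,1$ and payoffs $0,1$ in which each player's payoff, as a function of the total number of players choosing 1, changes value at most twice.

**Theorem 1.** *Solvability and eliminability are NP-complete for two-action anonymous games, under both stepwise and unrestricted elimination. Hardness holds for interval games. In particular, matrix elimination is NP-complete, even for $0/1$ matrices with $m=n+1$. Moreover, for interval games with $n$ players:*

1. *For every fixed $\varepsilon\in(0,1)$, it is NP-hard to distinguish games that are stepwise solvable from games in which no unrestricted elimination sequence removes more than $n^\varepsilon$ actions.*
2. *Under the Exponential Time Hypothesis (ETH), none of these solvability or eliminability problems can be decided in time $2^{o(\sqrt n)}$.*

This strengthens the main theorem of [4] from three actions to two. The bound of two payoff changes cannot be lowered: with at most one change all columns are monotone, and the problems are polynomial [4].

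**Theorem 2.** *For all two-action anonymous games with $n$ players, solvability and eliminability can be decided in time $2^{O(\sqrt n\log n)}$, plus time polynomial in the input length. This holds under both elimination rules. The same bound holds for matrix elimination with $n$ columns and any number of rows.*

**Theorem 3.** *Given a two-action anonymous game and an action profile, one can decide in polynomial time whether stepwise elimination can leave exactly that profile.*

So the difficulty lies in choosing the outcome. Once it is chosen, an elimination order is easy to find. Corollary 9 answers the question about connected labelings negatively, unless P = NP.

### The idea

Following [4], we view an elimination order as a lattice path. Each player is usable only during one contiguous stretch of the path. This is the obstacle to hardness identified in [4]: a player cannot be offered once to set a variable and again later to check a clause.

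We transmit information by counting instead. Nested intervals, each overloaded under one condition on its endpoints, impose a noncrossing family of long-range constraints. Each of the two actions supplies one such family. Drawn on opposite sides of a line, the two families can express any planar formula. Conversely, every successful elimination order has a planar certificate, and planar separators then give the algorithm.

### External results used

- Planar 3SAT, the restriction of 3SAT to formulas with a planar variable–clause incidence graph, is NP-complete by a reduction with quadratic size increase [10]. Together with the sparsification lemma [9], this shows that under ETH it has no $2^{o(\sqrt{|\varphi|})}$ algorithm, where $|\varphi|$ is the number of clauses. See also [6, Chapter 14].
- Every planar graph on $r$ vertices has a set of $O(\sqrt r)$ vertices whose removal leaves two parts, each with at most $2r/3$ vertices and with no edges between them [11].

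## 2. Elimination as a lattice path

For $0\le k\le n-1$, the *gain* $d_j(k)$ is player $j$'s payoff from action 1 minus her payoff from action 0, when exactly $k$ other players choose 1.

Removing an action *fixes* a player to her other action. The *state* is $(x,y)$ when $x$ players are fixed to 1 and $y$ players are fixed to 0. We say that a player *moves east* when she is fixed to 1, and *moves north* when she is fixed to 0. At state $(x,y)$, an unfixed player faces the counts
$$I(x,y)=\{x,x+1,\dots,n-1-y\}.$$

Call $j$ *east-active* at $(x,y)$ if $d_j$ is nonnegative and not identically zero on $I(x,y)$. Call her *north-active* if $d_j$ is nonpositive and not identically zero there. For an unfixed player, these are exactly the conditions for action 0 and action 1, respectively, to be weakly dominated. With two actions, dominance by mixed strategies adds nothing.

A *round* chooses a nonempty set of unfixed active players and fixes them in their active directions. A *run* is a sequence of rounds starting at $(0,0)$. It *visits* the states at which its rounds start or end. It is stepwise if every round fixes one player.

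Matrix elimination is the same stepwise process. There $d_j$ lists the successive differences of column $j$, and $I(x,y)=\{x,\dots,m-2-y\}$.

Order states coordinatewise. The sets $I(x,y)$ shrink as the state grows, which gives the following.

**Observation 4.** *No player is east-active at one state and north-active at a comparable state.*

## 3. From planar formulas to arc systems

An *arc system* has positions $1,\dots,N$, weights $w_i\in\{-3,\dots,3\}$, a reference vector $z^\circ\in\{0,1\}^N$, and a set of arcs. Each arc $e=[s,t]$ has $s<t$, is either *upper* or *lower*, and has an integer capacity $c_e$.

For $z\in\{0,1\}^N$ put
$$u_i(z)=4+w_iz_i,\qquad v_i(z)=4+w_i(1-z_i).$$
Both numbers lie between 1 and 7.

- An upper arc $[s,t]$ has *load* $\ell_e(z)=\sum_{i=s}^t u_i(z)$. It is *triggered* if $(z_s,z_t)=(0,1)$.
- A lower arc $[s,t]$ has load $\ell_e(z)=\sum_{i=s}^t v_i(z)$. It is triggered if $(z_s,z_t)=(1,0)$.

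An arc is *satisfied* if it is not triggered or if $\ell_e(z)\le c_e$. A *solution* is a vector $z$ that satisfies every arc and the equation
$$\sum_i w_iz_i=\sum_i w_iz_i^\circ. \tag{1}$$

*Gap* $i$ is the space between positions $i$ and $i+1$. The arc $[s,t]$ *covers* gaps $s,\dots,t-1$. The system is *tame* if it has the following two properties.

**(T1)** Two arcs on the same side cover disjoint or strictly nested sets of gaps. Every arc covers a *private* gap, meaning one that no smaller arc on its side covers.

**(T2)** We have $|\ell_e(z)-c_e|\le 50$ for every arc $e$, whenever $z=z^\circ$ or $z$ is a solution.

**Lemma 5.** *From a planar 3-CNF formula $\varphi$ one can compute, in polynomial time, a tame arc system with $N=O(|\varphi|)$ that has a solution if and only if $\varphi$ is satisfiable.*

**Proof.**

*Step 1: draw the formula on the two sides of a line.* We use the classical fact that planar graphs have subdivisions with two-page drawings (cf. [2]), in the following form.

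Repeat literals so that each clause has three occurrences. Assume that the incidence graph is connected; otherwise draw its components side by side. In a plane drawing, take a spanning tree and the closed curve bounding a thin neighborhood of it. This curve crosses no tree edge and crosses every other edge twice. At each vertex, push the curve inward between consecutive edges until it touches the vertex. Cut the curve at a point off the graph and straighten it into a line, with the tree above it.

Now all vertices lie on the line. Every edge leaves both of its ends upward and crosses the line zero or two times.

Split each clause vertex into three consecutive points $\alpha_1,\alpha_2,\alpha_3$, one for each edge. Regard these points, and all points where edges cross the line, as new variables. An edge from $\alpha_k$ to a literal $\tau$ becomes the implication $\alpha_k\Rightarrow\tau$. If the edge crosses the line at $\beta$ and $\beta'$, it instead becomes the three implications
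$$\alpha_k\Rightarrow\beta,\qquad \beta\Rightarrow\beta',\qquad \beta'\Rightarrow\tau.$$

Immediately to the left of $\alpha_1,\alpha_2,\alpha_3$, insert three more variables $\sigma_3,\sigma_2,\sigma_1$. Draw the implications $\sigma_k\Rightarrow\alpha_k$ as nested curves below the line. No other lower curve ends at these six points, so no crossing arises.

We have obtained $O(|\varphi|)$ implications, each drawn on one side of the line, without crossings. The formula $\varphi$ is satisfiable if and only if all implications can be satisfied with exactly one true variable in every $\sigma$-triple.

*Step 2: two gadgets.* A gadget has five consecutive positions, numbered locally from 1 to 5, and a coefficient for each position. Its *score* is the sum of the coefficients at positions with $z_i=1$. The weight of a position will be the sum of its coefficients in the gadgets containing it. Only first and last positions will be shared between gadgets.

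| Gadget | Coefficients | Arc | Requirement when triggered |
|---|---|---|---|
| Inverter | $(1,-3,1,-3,2)$ | lower $[1,4]$ | $-3z_2+z_3\ge1$ |
| | | upper $[2,5]$ | $z_3-3z_4\le0$ |
| Selector | $(-3,1,1,1,3)$ | upper $[1,5]$ | $z_2+z_3+z_4\le1$ |

We call these arcs *short*. Triggering fixes the values at both ends of an arc. So each requirement has the form $\ell_e(z)\le c_e$, where $c_e$ is the load of a triggering assignment that meets the requirement with equality.

Call an assignment to a gadget *good* if it has maximum score among the assignments satisfying the gadget's arcs.

- *Inverter.* If $z_2=1$ or $z_4=1$, the score is at most 1. If $z_2=z_4=0$, the arcs say exactly that $z_1\le z_3\le1-z_5$. The score $z_1+z_3+2z_5$ is then at most 2, with equality exactly for $10100$ and $00001$. These are the good assignments, and both have $z_5=1-z_1$.
- *Selector.* If the arc is not triggered, the score is at most 3. If it is triggered and satisfied, the score is at most 4. The good assignments therefore have $z_1=0$, $z_5=1$, and exactly one 1 among the three middle positions.

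*Step 3: assembly.* Replace each $\sigma$-triple by a selector whose middle positions represent the triple. Replace every other variable that occurs in $k\ge1$ implications by a chain of $2k$ inverters. In a chain, the last position of each inverter is the first position of the next.

Call $z$ good if it is good on every gadget. In a good vector, the first positions of the inverters of a chain read $b,1-b,b,1-b,\dots$. We regard $b$ as the value of the variable. Good vectors thus correspond exactly to assignments with one true variable in each $\sigma$-triple. Let $z^\circ$ be any good vector.

Divide each chain into consecutive pairs of inverters. Give one pair to each incident implication, in an order that keeps the curves on each side noncrossing. Attach the curve to the first position of one of the two inverters in its pair.

An implication forbids exactly one pair of values. Both polarities are available in each pair of inverters, so we can choose the attachments to make the forbidden values, from left to right, equal to $(0,1)$ for upper curves and $(1,0)$ for lower curves. No choice is needed at a selector: the curve $\sigma_k\Rightarrow\alpha_k$ is lower, and the forbidden value at its left end is already 1.

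Make each curve a *long* arc, with capacity
$$c_e=\ell_e(z^\circ)-21.$$

*Step 4: correctness.* The sum $\sum_iw_iz_i$ is the sum of all scores, and $z^\circ$ attains each gadget's maximum. Hence $z$ satisfies the short arcs and (1) if and only if $z$ is good.

An interval of positions contains at most two gadgets only partially. The absolute values of a gadget's coefficients sum to at most 10. Therefore every good $z$ satisfies
$$|\ell_e(z)-\ell_e(z^\circ)|\le20\quad\text{for every arc }e. \tag{2}$$
So a good vector satisfies a long arc exactly when it does not trigger it, that is, exactly when the corresponding implication holds. The system thus has a solution if and only if $\varphi$ is satisfiable.

*Step 5: tameness.* For long arcs, (T2) follows from (2). For short arcs, both load and capacity lie in $[0,35]$.

On each side, the short arcs cover disjoint sets of gaps. The long arcs do not cross and have distinct endpoints. No endpoint of a long arc lies strictly inside a short arc on the same side.

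It remains to find private gaps. If a long arc starts at an inverter, take that inverter's first gap when the arc is upper, and its last gap when the arc is lower. If it starts in a selector, take the arc's own first gap. In each case no short arc and no smaller long arc on that side covers the chosen gap. In particular, no long arc is nested in a short arc on its side, so all gaps of short arcs are private. This proves (T1). ∎

## 4. From arc systems to games

Fix a tame arc system. Put
$$a_i=200i,\qquad T=400N,\qquad n=2Q,$$
where $Q$ is any integer with $Q\ge4T$.

### 4.1 Player types

For $1\le a\le Q$, let $\lambda_a$ be the gain vector with a 1 at count $a-1$ and zeros elsewhere. Let $\rho_a$ have its single 1 at count $n-a$. Put $\lambda_0=\rho_0=0$.

Suppose $x,y<Q$. Then the nonzero entry of $\lambda_a$ lies in $I(x,y)$ if and only if $x<a$. The nonzero entry of $\rho_a$ lies there if and only if $y<a$. This gives the following table, valid for $x,y<Q$ and $a<b$.

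| Type | Gain vector | East-active iff | North-active iff |
|---|---|---|---|
| $X(a,b)$ | $\lambda_b-\lambda_a$ | $a\le x<b$ | never |
| $Y(a,b)$ | $\rho_a-\rho_b$ | never | $a\le y<b$ |
| $H(a)$ | $\rho_{a+1}-\rho_a$ | $y=a$ | never |
| $V(a)$ | $\lambda_a-\lambda_{a+1}$ | never | $x=a$ |
| $S(a)$ | $\lambda_a-\rho_a$ | $x<a\le y$ | $y<a\le x$ |
| $A(a)$ | $\rho_{a+1}-\lambda_{a+1}$ | $y\le a<x$ | $x\le a<y$ |

### 4.2 The game

The *children* of an arc are the maximal arcs strictly nested in it on its side. For $e=[s,t]$ define
$$F_e=200(t-s)-50(t-s+1)-c_e,\qquad f_e=F_e-\sum_{e'\text{ child of }e}F_{e'}. \tag{3}$$
Thus $F_e$ is the sum of $f_{e'}$ over $e$ and all arcs nested in it on its side.

We check that $f_e>0$. Suppose $e$ has $k$ children and $g\ge1$ private gaps. At most $g+1$ positions of $e$ lie in no child. Applying (T2) to $z^\circ$ gives
$$c_e-\sum_{e'\text{ child of }e}c_{e'}\le7(g+1)+50(k+1).$$
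Hence
$$f_e\ge150g+50(k-1)-7(g+1)-50(k+1)=143g-107>0.$$

The game has three groups of players.

**Core players.**

- For each position $i$, there are 50 players $H(a_i)$, 50 players $V(a_i)$, $4+w_i$ players $S(a_i)$, and 4 players $A(a_i)$.
- For each upper arc $e=[s,t]$, there are $f_e$ players $X(a_s,a_t)$. For each lower arc $e=[s,t]$, there are $f_e$ players $Y(a_s,a_t)$.
- *Padding* players $X(0,T)$ bring the number of core players of types $X$ and $H$ to $T-\sum_i u_i(z^\circ)$. Padding players $Y(0,T)$ bring the number of types $Y$ and $V$ to $T-\sum_i v_i(z^\circ)$.

The padding numbers are nonnegative. Indeed, (T2) gives $c_e\ge-50$, so $F_e\le150(t-s)$. The arcs on either side therefore contribute at most $150N$ players, and $150N+50N+7N\le T$.

Position $i$ has $8+w_i=u_i(z^\circ)+v_i(z^\circ)$ players of types $S$ and $A$. So there are exactly $2T$ core players.

**Relays.** There are $T+1$ players of type $H(T)$.

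**Spectators.** There are $Q-2T-1$ players of type $X(2T+1,Q)$, and $Q-T$ players with gain vector $\lambda_{2T+1}-\rho_Q$. While $x,y<Q$, a spectator can be active only if $x\ge2T+1$.

The total is $2Q=n$ players. Each gain vector has at most one entry $+1$, at most one entry $-1$, and zeros elsewhere. It is therefore the difference sequence of a function $\{0,\dots,n\}\to\{0,1\}$ that changes value at most twice. Taking these functions as payoffs gives an interval game.

### 4.3 From a run to a solution

**Lemma 6.** *If some unrestricted run fixes a spectator, then the arc system has a solution.*

**Proof.** Stop the run just before the first round that fixes a spectator. Throughout the shortened run we have $x+y\le3T+1<Q$, so the table applies. Its last state has $x\ge2T+1$.

There are only $T+1$ relays, so at least $T$ core players have moved east. There are only $2T$ core players, so some relay has moved. That happened at a state with $y=T$, and relays never move north. Hence at least $T$ core players have moved north. Consequently, **all core players have been fixed, exactly $T$ in each direction.**

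*Defining $z$.* The players $A(a_i)$ have been fixed, so the run visits one of the regions
$$\{x\le a_i<y\},\qquad \{y\le a_i<x\}.$$
A monotone run cannot visit both. Put $z_i=1$ in the first case and $z_i=0$ in the second.

Suppose $z_i=1$. A player $H(a_i)$ moves east in a round starting at $y=a_i$. That round ends no later than the visit to $\{x\le a_i<y\}$, so it starts at $x<a_i$. The symmetric argument with $V(a_i)$ applies when $z_i=0$. Thus
$$\begin{aligned}
z_i=1&\ \Longrightarrow\ \text{the run visits some }(x,a_i)\text{ with }x<a_i,\\
z_i=0&\ \Longrightarrow\ \text{the run visits some }(a_i,y)\text{ with }y<a_i.
\end{aligned} \tag{4}$$

By (4) and Observation 4, if $z_i=1$ then the players $S(a_i)$ move east and the players $A(a_i)$ move north. If $z_i=0$ the directions are reversed. In both cases $u_i(z)$ of these players move east and $v_i(z)$ move north. Exactly $T$ core players move east, so $\sum_i u_i(z)=\sum_i u_i(z^\circ)$. This is (1).

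*Checking the arcs.* Let $e=[s,t]$ be a triggered upper arc, so $z_s=0$ and $z_t=1$. Consider a round that starts at $(x,y)$ and moves some player east. We claim that
$$y\ge a_s\ \Longrightarrow\ x\ge a_s,\qquad\qquad y\le a_t\ \Longrightarrow\ x<a_t. \tag{5}$$
If $y\ge a_s$, the round starts after the state given by (4) for $s$, so $x\ge a_s$. If $y\le a_t$, the round ends no later than the visit to $\{x\le a_t<y\}$. Since it increases $x$, it starts at $x<a_t$.

Because of the players $V(a_s)$ and $V(a_t)$, the run visits states with $x=a_s$ and with $x=a_t$. So exactly $200(t-s)$ players move east in rounds starting in the strip $a_s\le x<a_t$. They include the following distinct players.

- The $F_e$ players of type $X$ belonging to $e$ and the upper arcs nested in it.
- The $50(t-s+1)$ players $H(a_i)$ with $s\le i\le t$. They move at $y=a_i$, so both parts of (5) apply.
- The $\ell_e(z)$ players $S(a_i)$ and $A(a_i)$, with $s\le i\le t$, that move east. An $S$-player moves at $x<a_i\le y$, and the first part of (5) puts this state in the strip. An $A$-player moves at $y\le a_i<x$, and the second part does the same.

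Therefore
$$F_e+50(t-s+1)+\ell_e(z)\le200(t-s).$$
By (3), this says $\ell_e(z)\le c_e$.

Exchanging the two coordinates exchanges $X$ with $Y$, $H$ with $V$, and $z$ with its complement. The same argument therefore handles lower arcs. ∎

### 4.4 From a solution to a run

**Lemma 7.** *If the arc system has a solution, then a stepwise run of the core players reaches $(T,T)$. Every such run extends to a stepwise run that fixes all players.*

**Proof.** Let $z$ be a solution, and write $u_i=u_i(z)$ and $v_i=v_i(z)$. For each position $i$, with $a=a_i$, define a piece of lattice path and assign players to its steps.

- If $z_i=1$, go east from $(a-50-u_i,\,a)$ to $(a,a)$, using the players $H(a)$ and $S(a)$. Then go north to $(a,\,a+50+v_i)$, using first the players $V(a)$ and then the players $A(a)$.
- If $z_i=0$, go north from $(a,\,a-50-v_i)$ to $(a,a)$, using the players $V(a)$ and $S(a)$. Then go east to $(a+50+u_i,\,a)$, using first the players $H(a)$ and then the players $A(a)$.

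By the table, each player is active in the required direction at the start of her step. Piece $i$ stays within 57 of $(a_i,a_i)$ in each coordinate. We can therefore join the pieces into a monotone lattice path from $(0,0)$ to $(T,T)$. Call the joining steps *free*.

Consider an upper arc $e=[s,t]$ and the east steps starting in the strip $a_s\le x<a_t$. Among them, the non-free steps are the east steps of

- every piece $i$ with $s<i<t$,
- piece $s$, if $z_s=0$, and
- piece $t$, if $z_t=1$.

If $e$ is triggered, their number is $50(t-s+1)+\ell_e(z)$, and $\ell_e(z)\le c_e$. Otherwise their number is smaller than this expression by at least 50, and $\ell_e(z)\le c_e+50$ by (T2). In both cases there are at most $50(t-s+1)+c_e$ of them. By (3), the strip contains at least $F_e$ free east steps.

Process the upper arcs from the inside out. When we reach $e$, exactly $F_e-f_e$ free east steps in its strip have been assigned. So its own $f_e$ players can be assigned to further free east steps in the strip.

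By (1), the number of east steps left over equals the number of padding players $X(0,T)$. These players are active at all of those steps. Assign the north steps symmetrically. This proves the first statement.

From $(T,T)$, the relays lead to $(2T+1,T)$. The spectators of type $X$ then lead to $(Q,T)$. For $T\le y<Q$, the set $I(Q,y)$ contains $Q$ but not $2T$. So the remaining spectators are north-active at these states, and they lead to $(Q,Q)$. ∎

### 4.5 Proof of Theorem 1

A run is a certificate of polynomial size, so all the problems are in NP.

Apply Lemma 5 to a planar formula $\varphi$, and build the game above. If $\varphi$ is satisfiable, Lemma 7 shows that the game is stepwise solvable, by a run that removes action 0 of every spectator of type $X$. If $\varphi$ is unsatisfiable, Lemma 6 shows that no unrestricted run fixes any spectator. This proves hardness of both problems under both rules. Listing the payoff functions as columns gives the statement about matrix elimination.

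In the unsatisfiable case, every run removes at most $3T+1$ actions. Taking $Q=(4T)^{\lceil1/\varepsilon\rceil}$ proves part 1. Taking $Q=4T$ gives $n=O(|\varphi|)$ and proves part 2. ∎

## 5. A subexponential algorithm

We solve the following *reachability* problem. The input is a list of $n$ gain vectors of a common length, and a target state $(x^*,y^*)$. The number $r=x^*+y^*$ is at most $n$ and at most that length. The question is whether some run ends at the target. We assume $r\ge1$ and $n\ge2$, and give an algorithm that takes time $n^{O(\sqrt r)}$ after polynomial preprocessing.

This implies Theorem 2. For solvability or matrix elimination, try every target with the required coordinate sum. For eliminability of an action of player $j$, delete her gain vector from the list, keep the sets $I(x,y)$ unchanged, and try every target at which she is active in the relevant direction.

### 5.1 Traces

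List the players of a run one at a time, round by round. Give step $t$ the *record* $\xi_t=(P_t,B_t,\delta_t)$. Here $P_t$ is the lattice point before the step, $B_t$ is the state at which its round starts, and $\delta_t\in\{(1,0),(0,1)\}$ is its direction. The records satisfy
$$P_1=B_1=(0,0),\quad P_{t+1}=P_t+\delta_t,\quad B_{t+1}\in\{B_t,P_{t+1}\},\quad P_r+\delta_r=(x^*,y^*). \tag{6}$$
A *trace* is any sequence of $r$ records satisfying (6). For stepwise elimination we also require $B_t=P_t$.

A *$\delta$-assignment* for a trace assigns distinct players $j_t$ to the steps with $\delta_t=\delta$, so that $j_t$ is $\delta$-active at $B_t$. The states $B_t$ form a chain. By Observation 4, an east-assignment and a north-assignment automatically use disjoint sets of players. Hence the target is reachable if and only if some trace has assignments for both directions.

### 5.2 Tree certificates

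For a state $B$, let $R(B)$ be the set of players whose gains on $I(B)$ do not include both a positive and a negative value. Let $Z(B)$ be the set of players whose gains vanish on $I(B)$. Both sets grow with $B$.

Write $[k]=\{1,\dots,k\}$. Let $\mathcal F$ consist of all sets
$$(R'\setminus R)\ \cap\ \bigl(Z\cup(Z'\cap[k])\bigr),\qquad 0\le k\le n,$$
where each of $R,R'$ is empty or of the form $R(B)$, and each of $Z,Z'$ is empty, is $[n]$, or is of the form $Z(B)$. Only states $B$ with coordinate sum below $r$ are used. The family $\mathcal F$ has polynomial size and does not depend on the trace.

A *$\delta$-certificate* for a trace is a binary search tree on the steps $1,\dots,r$, with a set $J_t\in\mathcal F$ at each node $t$, such that:

**(C1)** The sets at the children of $t$ are disjoint subsets of $J_t$.

**(C2)** If $\delta_t=\delta$, then some player who is $\delta$-active at $B_t$ belongs to $J_t$ and to no child's set.

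The next proof uses the earliest-deadline exchange for convex bipartite matching [8]. It then splits at the job of lowest priority, a standard device in scheduling (cf. [1]).

**Lemma 8.** *A trace has a $\delta$-assignment if and only if it has a $\delta$-certificate.*

**Proof.** Given a certificate, remove from each $J_t$ the sets of its children. By (C1), the remaining sets are pairwise disjoint. So (C2) supplies an assignment.

Conversely, suppose an assignment exists. Rank the players from 1 to $n$ by the first $t$ at which they belong to $Z(B_t)$. Players who never do come last, and ties are broken by index. Every initial segment of this ranking has the form $Z\cup(Z'\cap[k])$.

Choose an assignment whose sequence of ranks is lexicographically least. For $\delta$-steps $t<t'$ we claim that
$$\operatorname{rank}(j_{t'})<\operatorname{rank}(j_t)\ \Longrightarrow\ j_{t'}\notin R(B_t). \tag{7}$$

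Suppose instead that $j_{t'}$ has the smaller rank and belongs to $R(B_t)$. She has a gain of the required sign in $I(B_{t'})\subseteq I(B_t)$, so she is $\delta$-active at $B_t$. Also $j_{t'}\notin Z(B_{t'})$, so the ranking gives $j_t\notin Z(B_{t'})$. Player $j_t$ has no gain of the wrong sign in $I(B_t)$, so she is $\delta$-active at $B_{t'}$. Swapping the two players gives a lexicographically smaller assignment. This proves (7).

Put $\pi_t=\operatorname{rank}(j_t)$ for $\delta$-steps, and $\pi_t=0$ for the other steps. Build the tree recursively, starting from $[1,r]$. The root of an interval $[a,b]$ is a step $t$ in it that maximizes $\pi_t$. Its subtrees are built on $[a,t-1]$ and $[t+1,b]$. With the convention $R(B_0)=\emptyset$, set
$$J_t=\bigl(R(B_b)\setminus R(B_{a-1})\bigr)\cap\{j:\operatorname{rank}(j)\le\pi_t\}.$$
This set belongs to $\mathcal F$.

The children's sets are subsets of $J_t$. The left one is contained in $R(B_{t-1})$, and the right one is disjoint from $R(B_t)$. This proves (C1).

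Let $t$ be a $\delta$-step. Then $j_t\in R(B_t)\subseteq R(B_b)$. If $a>1$, then $a-1$ is an ancestor of $t$, and hence a $\delta$-step whose player has larger rank. By (7), $j_t\notin R(B_{a-1})$. So $j_t\in J_t$. Every player in a child's set has rank less than $\pi_t$, so $j_t$ is in neither child's set. This proves (C2). ∎

### 5.3 Searching for a trace and its certificates

We cut a trace and its two certificates into local pieces. A *tile* specifies:

- an index $t\in[r]$ and a record $\xi_t$, together with a record $\xi_{t+1}$ if $t<r$;
- for each direction $\delta$, an interval $[a,b]\subseteq[1,r]$ containing $t$, a set $J\in\mathcal F$, a left-child set $J^-\in\mathcal F$ if $a<t$, and a right-child set $J^+\in\mathcal F$ if $t<b$.

A tile must satisfy the trace conditions involving its records. It must also satisfy (C1) and (C2) at $t$ for both directions. There are $n^{O(1)}$ tiles.

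Each tile *offers* and *requests* tokens as follows. The second row applies once for each direction.

| Offers | Requests |
|---|---|
| $(t,\xi_t)$, if $t>1$ | $(t+1,\xi_{t+1})$, if $t<r$ |
| $(\delta,[a,b],J)$, if $[a,b]\ne[1,r]$ | $(\delta,[a,t-1],J^-)$, if $a<t$; and $(\delta,[t+1,b],J^+)$, if $t<b$ |

The *balance* of a multiset of tiles is the integer vector that records, for every token, the number of offers minus the number of requests.

**Claim A.** *If some multiset of $r$ tiles has balance zero, then the target is reachable.*

The tokens in the first row force the number of tiles with index $t$ to be the same for all $t$. So there is exactly one tile per index. The same tokens force their records to agree, and the records form a trace.

Fix $\delta$ and take a tile whose $\delta$-interval is longest. This interval is $[1,r]$, since otherwise its offer would be requested by a tile with a longer interval. Starting from this tile, recursively follow each $\delta$-request to a tile that offers the token. This produces a binary search tree on $[r]$ satisfying (C1) and (C2). Lemma 8, applied to both directions, proves the claim.

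**Claim B.** *There is an absolute constant $C$ with the following property. If the target is reachable, then some sequence of $r$ tiles has balance zero, and the balance of each of its prefixes has $\ell_1$-norm at most $C\sqrt r$.*

Take the tiles of a trace and its two certificates. Form a multigraph on $[r]$ from the path $1,2,\dots,r$ and the edges of both trees. Each edge pairs one offer with one request for the same token, and this accounts for all offers and requests. So the norm of the balance of any subset of the tiles is at most the number of edges leaving that subset.

The multigraph has maximum degree at most 8. To see that it is planar, put the vertices on a line in their natural order, and draw one tree above the line and the other below. A vertex strictly between a node and its child has all its tree neighbors weakly between those two. So no two edges of the same tree cross.

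Now reorder the vertices. List a planar separator first, then one part recursively, and then the other part recursively. Every edge leaving a prefix of this order meets a separator on a single branch of the recursion. The number of such edges is therefore at most
$$8\sum_{k\ge0}O\!\left(\sqrt{(2/3)^k r}\right)=O(\sqrt r).$$
This proves the claim.

**The algorithm.** Put $W_0=\{0\}$. For $k=1,\dots,r$, let $W_k$ consist of all vectors of $\ell_1$-norm at most $C\sqrt r$ obtained by adding the balance of one tile to a member of $W_{k-1}$. Accept if and only if $0\in W_r$.

Claims A and B show that the algorithm is correct. There are $n^{O(1)}$ tokens, and hence $n^{O(\sqrt r)}$ integer vectors of norm at most $C\sqrt r$. The running time is $n^{O(\sqrt r)}$. This proves Theorem 2. ∎

## 6. Reaching a prescribed outcome

**Proof of Theorem 3.** We reduce the problem to 2SAT. Suppose the profile assigns action 1 to a set $U$ of $p$ players, and action 0 to the other $q=n-p$ players. We seek a lattice path from $(0,0)$ to $(p,q)$ whose east steps can be matched to $U$ and whose north steps can be matched to the remaining players.

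Let $h(x)$ be the height of the east step starting at abscissa $x$. For $0\le x<p$ and $0\le y<q$, introduce a Boolean variable $b_{x,y}$ meaning $h(x)>y$. Lattice paths correspond exactly to assignments satisfying
$$b_{x,y}\Rightarrow b_{x+1,y},\qquad b_{x,y+1}\Rightarrow b_{x,y}$$
for all indices in range.

Fix a path. For $j\in U$, let $\alpha_j$ be the first $x$ such that $d_j$ has no negative entry on $I(x,h(x))$. Let $\beta_j$ be the first $x$ such that it has no positive entry there. In either case use the value $p$ if there is no such $x$. Player $j$ can take exactly the east steps with $\alpha_j\le x<\beta_j$.

These sets of steps are intervals. By Hall's theorem, $U$ can be matched to the east steps if and only if
$$\bigl|\{j\in U:\alpha_j\ge s,\ \beta_j\le t\}\bigr|\le t-s\qquad\text{for all }0\le s\le t\le p. \tag{8}$$
This also covers empty intervals, since $\beta_j\le\alpha_j$ violates (8) at $s=t=\alpha_j$.

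We have $\alpha_j\ge s$ exactly when $s=0$ or $d_j$ has a negative entry on $I(s-1,h(s-1))$. We have $\beta_j\le t$ exactly when $t=p$ or $d_j$ has no positive entry on $I(t,h(t))$. So the left side of (8) depends only on $h(s-1)$ and $h(t)$. It is nonincreasing in the first and nondecreasing in the second.

For every pair of values $(y,y')$ of these two heights that violates (8), add the clause
$$h(s-1)>y\quad\text{or}\quad h(t)<y'.$$
Omit the first alternative if $s=0$, and the second if $t=p$. Each alternative is a literal or the constant false. By the monotonicity just noted, these clauses together are equivalent to (8).

The north step starting at height $y$ has abscissa greater than $x$ exactly when $b_{x,y}$ is false. So the symmetric conditions for north steps are also 2-clauses in the same variables. The resulting 2SAT instance has polynomial size, and it is satisfiable exactly when the profile is reachable. ∎

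## 7. Matched paths with connected labelings

We recall the definitions from [4]. Each east or north edge of a rectangular grid carries a set of labels. A directed path is *matched* if its edges can be assigned distinct labels from their sets.

A labeling is *directed convex* if the following holds. Whenever a label occurs on two edges with comparable tails, those edges have the same direction, and among the edges with tails between the two, the label occurs on exactly those of that direction. A labeling is *connected* if, for each label, the edges carrying it and all edges of the other direction form a weakly connected graph.

The authors of [4] find matched paths efficiently for directed convex labelings in which all labels occur at the source, or all occur at the sink. They ask whether this extends to connected labelings.

**Corollary 9.** *Deciding whether there is a matched path of a given length is NP-complete for directed convex, connected labelings, even if each label occurs in only one direction.*

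**Proof.** Membership in NP is clear. For hardness, start with the grid $[0,T]^2$ and the core players of Section 4. Give each player one label for each direction in which she can be active. Place that label on the edges of that direction at whose tails she is so active. By the table, the tails of each label form a nonempty rectangle.

By Observation 4, no path meets two labels of the same player. Matched paths from $(0,0)$ to $(T,T)$ therefore correspond to stepwise runs of the core players ending at $(T,T)$. By Lemmas 5–7, one exists if and only if $\varphi$ is satisfiable.

Enlarge the grid to $[-1,T+1]^2$. Put a separate new label on each of the four edges of
$$(-1,-1)\to(0,-1)\to(0,0),\qquad (T,T)\to(T+1,T)\to(T+1,T+1).$$
Then extend every label, old or new, as follows.

- If the tails of an east label have abscissae $a,\dots,b$, add it to the east edges with tails $(x,T+1)$ for $x<a$, and $(x,-1)$ for $x>b$.
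- If the tails of a north label have ordinates $a,\dots,b$, add it to the north edges with tails $(T+1,y)$ for $y<a$, and $(-1,y)$ for $y>b$.

Each east label now occurs between every two consecutive vertical grid lines, and symmetrically for north labels. So the labeling is connected.

The first new label occupies exactly the bottom row, and the last occupies exactly the right column. For any other label, the tails form at most three rectangles, and points in different rectangles are incomparable. So the labeling is directed convex.

A matched path of length $2T+4$ runs from corner to corner. The north edge at $(-1,-1)$ has no label, and the first two edges of the bottom row carry only the first new label. The path must therefore begin $(-1,-1),(0,-1),(0,0)$. The only labeled edge leaving $[0,T]^2$ starts at $(T,T)$, and the labels inside that square are unchanged. So the path contains an original matched path from $(0,0)$ to $(T,T)$. Conversely, any original matched path between those points extends using the four new labels. ∎

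## References

1. P. Baptiste. Polynomial time algorithms for minimizing the weighted number of late jobs on a single machine with equal processing times. *Journal of Scheduling* 2 (1999), 245–252.
2. F. Bernhart and P. C. Kainen. The book thickness of a graph. *Journal of Combinatorial Theory, Series B* 27 (1979), 320–331.
3. F. Brandt, M. Brill, F. Fischer and P. Harrenstein. On the complexity of iterated weak dominance in constant-sum games. *SAGT 2009*, 287–298.
4. F. Brandt, F. Fischer and M. Holzer. On iterated dominance, matrix elimination, and matched paths. *STACS 2010*, 107–118. arXiv:1001.0529. Earlier version: ECCC TR08-077.
5. V. Conitzer and T. Sandholm. Complexity of (iterated) dominance. *ACM EC 2005*, 88–97.
6. M. Cygan, F. V. Fomin, Ł. Kowalik, D. Lokshtanov, D. Marx, M. Pilipczuk, M. Pilipczuk and S. Saurabh. *Parameterized Algorithms*. Springer, 2015.
7. I. Gilboa, E. Kalai and E. Zemel. The complexity of eliminating dominated strategies. *Mathematics of Operations Research* 18 (1993), 553–565.
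8. F. Glover. Maximum matching in a convex bipartite graph. *Naval Research Logistics Quarterly* 14 (1967), 313–316.
9. R. Impagliazzo, R. Paturi and F. Zane. Which problems have strongly exponential complexity? *Journal of Computer and System Sciences* 63 (2001), 512–530.
10. D. Lichtenstein. Planar formulae and their uses. *SIAM Journal on Computing* 11 (1982), 329–343.
11. R. J. Lipton and R. E. Tarjan. A separator theorem for planar graphs. *SIAM Journal on Applied Mathematics* 36 (1979), 177–189.
12. A. Pauly. The complexity of iterated strategy elimination. arXiv:0910.5107, 2009.
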